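\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\TQ}{\mathsf{TQ}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\capO}{\mathcal{O}}
\newcommand{\capR}{\mathcal{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\frg}{\mathfrak{g}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\title[$\TQ$-completion of nonconnective algebras]{$\TQ$-completion and the Taylor tower of the identity for nonconnective algebras}
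\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schonsheck identified the limit $P_\infty(\id)A$ of the Taylor tower of the identity with the $\TQ$-completion of $A$, for connective operadic algebras $A$ with $0$-connected $\TQ$-homology. We prove that the two agree for every $E_\infty$-algebra over a field of any characteristic, and in positive characteristic we find the optimal bounds relating the two resulting filtrations. For an $E_\infty$ ring spectrum whose $\TQ$-homology is merely bounded below, we identify the $p$-completion of $P_\infty(\id)A$ with the mod $p$ $\TQ$-completion of $A$. We also determine the weakest hypothesis on $\TQ(A)$ under which Schonsheck's conclusion holds for all connective operads.
\end{abstract}

\maketitle

\section{Introduction}

Let $\capR$ be a commutative ring spectrum and let $\capO$ be an operad in $\capR$-modules which is reduced, meaning that $\capO[0]=\ast$. There are two standard towers under an $\capO$-algebra $A$ that begin with its topological Quillen homology $\TQ(A)$. One is the Taylor tower $\{P_n(\id)A\}$ of the identity functor, with limit $P_\infty(\id)A$. The other is the tower $\{\TQ_sA\}$ of partial totalizations of the resolution of $A$ by iterates of $\TQ$, with limit the $\TQ$-completion $A^\wedge_\TQ$. They are related by a natural map
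\[
\gamma_A\colon A^\wedge_\TQ\longrightarrow P_\infty(\id)A .
\]

Suppose for the moment that $\capR$ and $\capO$ are connective, i.e., $(-1)$-connected. If $A$ is $0$-connected, then both sides recover $A$ \cite{CH,HH}. The main theorem of Schonsheck \cite[1.1]{Sch} says that the two sides still agree if $A$ is connective and $\TQ(A)$ is $0$-connected. In this paper we study what happens without these hypotheses.

Our main result concerns non-unital $E_\infty$-algebras. We use the same symbol for a ring and its Eilenberg--Mac\,Lane spectrum. When $\capR$ is the sphere spectrum $\Sph$, we write $A^\wedge_{\TQ;\FF_p}$ for the completion of $A$ obtained by iterating $\FF_p\wedge\TQ$ in place of $\TQ$. This is the analogue for ring spectra of the Bousfield--Kan $p$-completion of a space.

\begin{thm}\label{thm_main}
Let $A$ be any non-unital $E_\infty$-algebra in $\capR$-modules and let $p$ be a prime.
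\begin{enumerate}[label=(\alph*)]
\item If $\capR$ is a field, or more generally an Artinian ring, then $\gamma_A$ is a weak equivalence.
\item If $\capR=\ZZ$, then $\gamma_A$ is a weak equivalence after $p$-completion.
\item If $\capR=\Sph$ and $\TQ(A)$ is bounded below, then there is a natural weak equivalence
\[
\big(P_\infty(\id)A\big)^\wedge_p\simeq A^\wedge_{\TQ;\FF_p}.
\]
If $\TQ(A)$ is $(-2)$-connected, then moreover $\gamma_A$ is a weak equivalence after $p$-completion.
\end{enumerate}
\end{thm}

In characteristic $p$ the two towers approach their common limit at different speeds, and the gap is exponential.

\begin{thm}\label{thm_rate}
Let $A$ be a non-unital $E_\infty$-algebra over a field of characteristic $p>0$. For every $s\geq0$,
\[
\ker\big(\pi_*A\to\pi_*P_{p^s}(\id)A\big)\subseteq
\ker\big(\pi_*A\to\pi_*\TQ_sA\big)\subseteq
\ker\big(\pi_*A\to\pi_*P_{s+1}(\id)A\big).
\]
If $A$ is free on one generator of degree $0$, then $p^s$ cannot be replaced by a smaller number, nor $s+1$ by a larger one.
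\end{thm}

The method applies to arbitrary operads, where it replaces connectivity by a finiteness condition. Write $\TQ=UQ$, where $Q$ takes derived indecomposables and $U$ forms trivial algebras, and put $K=QU$. The $\TQ$-resolution of the free algebra on an $\capO[1]$-module $V$ splits according to the number $n$ of smash factors of $V$. Let $H_n^{s,t}(V)$ be the $n^{th}$ summand of the group $E_2^{s,t}$ in its Bousfield--Kan spectral sequence.

\begin{thm}\label{thm_criterion}
Let $\capR$ be any commutative ring spectrum, $\capO$ any reduced operad, and $A$ an $\capO$-algebra. Suppose that for all $u\geq1$, $s\geq0$ and $t\in\ZZ$, the group $H_n^{s,t}(K^uQA)$ vanishes for all but finitely many $n$. Then $\gamma_A$ is a weak equivalence.
\end{thm}

We give two further applications. The first contains \cite[1.1]{Sch} and is the best possible statement in its generality.

\begin{thm}\label{thm_all_operads}
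Let $\capR$ be connective. The following conditions on an $\capR$-module $X$ are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For each $t$, the smash power $X^{\wedge n}$ is $t$-connected for all large $n$.
\item The map $\gamma_A$ is a weak equivalence for every connective reduced operad $\capO$ and every $\capO$-algebra $A$ with $\TQ(A)\simeq X$ as an $\capR$-module.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm_lie}
Let $\capR$ be connective and let $\capO$ be the spectral Lie operad in $\capR$-modules. Then $\gamma_A$ is a weak equivalence for every $\capO$-algebra $A$ if and only if all but finitely many primes are invertible in $\pi_0\capR$.
\end{thm}

\begin{rem}\label{rem_limits}
One might hope that $\gamma_A$ is a weak equivalence for all $E_\infty$-algebras over $\ZZ$ or $\Sph$. This is true when $\TQ(A)$ is connective, but it is false for the free algebra on a generator of degree $-1$; see Proposition \ref{prop_integral}. So the completions in Theorem \ref{thm_main}(b) and (c) cannot be omitted. That example uses infinitely many primes. We do not decide whether, over $\Sph$, the map $\gamma_A$ itself is a $p$-adic equivalence whenever $\TQ(A)$ is bounded below.
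\end{rem}

\noindent
{\bf Relationship to previous work.} The comparison of the two towers goes back to Arone--Kankaanrinta \cite{AK} for spaces and to \cite{Sch} for operadic algebras. The closest later result is due to Heuts. He says that an operad has \emph{good completion} if $B\simeq P_\infty(\id)B$ for all trivial algebras $B$, and he proves that the two completions then agree for all algebras \cite[2.5, 2.6]{Heuts}. His examples include the commutative operad in characteristic zero, so that case of Theorem \ref{thm_main}(a) is his. Petersen, Roca i Lucio and Yalin \cite{PRY} give criteria for good completion of differential graded operads that are nonsymmetric or defined in characteristic zero, and they construct an operad without good completion. In this language, Theorem \ref{thm_main}(a) says that the $E_\infty$-operad has good completion in modules over any field. Our reductions to trivial algebras in Section \ref{sec_fiber} follow the idea of Heuts's criterion.

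The main new ingredient is the vanishing range \eqref{eqn_range} below. Its proof uses Fresse's Koszul self-duality of the $E_d$-operads \cite{FresseKoszul} and Cohen's homology calculations \cite{Cohen}. The idea of computing derived indecomposables in stages, first for products and then for operations, comes from Miller \cite{Miller}; bar complexes of related monads of operations are studied in \cite{FN}. We also need a connectivity estimate for fixed points of $p$-groups on partition complexes. We prove it directly, but much finer information on these fixed points is in \cite{ADL,AB}.

\section{Outline of the main argument}

The map $\gamma_A$ is the limit of a map of towers, which sits in fiber sequences
\[
Z_s(A)\longrightarrow\TQ_sA\longrightarrow P_{s+1}(\id)A .
\]
We want to show that the tower $\{Z_s(A)\}$ has trivial limit. Each term $(UQ)^{s+1}$ of the $\TQ$-resolution is a wedge of homogeneous functors, and its Taylor tower converges to the corresponding product. Under the hypotheses of \cite{Sch} the wedge and the product agree. Without those hypotheses they usually differ, so we compare them only after passing to the cohomology of the resolution.

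To do so we filter the resolution by arity. The cohomology of the $n^{th}$ layer is $H_n^{*,*}(QA)$. The filtration is not complete, so this does not immediately control the cohomology of its terms. For a trivial algebra, however, the filtration is a direct sum of finite filtrations, and every algebra has a resolution by trivial algebras. This gives Theorem \ref{thm_criterion}.

For the $E_\infty$-operad over a field of characteristic $p$, we show in Proposition \ref{prop_heart} that
\begin{equation}\label{eqn_range}
H_n^{s,t}(V)=0\qquad\text{whenever } n>p^s .
\end{equation}
This range depends on neither $V$ nor $t$. It follows that $Z_{p^s}(A)\to Z_s(A)$ is null for every $A$, and Theorem \ref{thm_main} is deduced by change of rings in Section \ref{sec_fiber}. Section \ref{sec_partition} treats partition complexes and the spectral Lie operad, Section \ref{sec_optimal} contains the optimality statements, and \eqref{eqn_range} is proved in Section \ref{sec_heart}.

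\section{Background and preliminaries}\label{sec_background}

We work in the underlying $\infty$-categories, so all constructions are derived. Smash products are over $\capR$, and $\Tot_s$ means $\holim_{\Delta^{\leq s}}$. Let $J=\tau_1\capO$ be the arity one part of $\capO$, so that $J$-algebras are $\capO[1]$-modules. The functor $U$ is restriction along $\capO\to J$, and its left adjoint is $Q=J\circ_\capO(-)$.

Right $\capO$-modules form a stable $\infty$-category, and a relative composition product $N\circ_\capO X$ is exact in $N$. All our modules are trivial in arity $0$. There is a natural fiber sequence $N^{>m}\to N\to\tau_mN$ separating the arities above $m$ from the rest. We use the identification
\[
P_m(\id)A\simeq\tau_m\capO\circ_\capO A,
\]
which requires no connectivity; see \cite{Pereira}, \cite[2.21]{KP} and \cite[Section 4]{OS}. If $N$ is restricted from a right $J$-module, then it is the wedge of its arities, and
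\begin{equation}\label{eqn_split}
N\circ_\capO A\simeq\bigvee_nN[n]\circ_JQA,\qquad\text{where}\quad N[n]\circ_JV=N[n]\wedge_{\capO[1]\wr\Sigma_n}V^{\wedge n}.
\end{equation}
A right $\capO$-module concentrated in one arity is functorially of this form.

Let $M^\bullet$ be the cosimplicial $\capO$-bimodule with $M^s=J\circ_\capO\cdots\circ_\capO J$ ($s+1$ factors). The $\TQ$-resolution of $A$ is $C^\bullet(A)=(UQ)^{\bullet+1}A\simeq M^\bullet\circ_\capO A$. By definition, $\TQ_sA=\Tot_sC^\bullet(A)$ and $A^\wedge_\TQ=\Tot C^\bullet(A)$.

\begin{defn}
For an $\capO$-algebra $A$ and an $\capO[1]$-module $V$, put
\[
F^mC^\bullet(A)=(M^\bullet)^{>m}\circ_\capO A,\qquad
C_n^\bullet(V)=M^\bullet[n]\circ_JV,\qquad
H_n^{s,t}(V)=\pi^s\pi_tC_n^\bullet(V).
\]
\end{defn}

For the free algebra $A=\capO\circ_JV$ we have $C^\bullet(A)\simeq\bigvee_nC_n^\bullet(V)$, so this matches the description of $H_n^{s,t}$ in the introduction. For general $A$ and fixed $s$, formula \eqref{eqn_split} gives $F^mC^s(A)\simeq\bigvee_{n>m}C_n^s(QA)$. In particular, the functor $F^mC^s$ factors through $Q$, and there are short exact sequences of cosimplicial abelian groups
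\begin{equation}\label{eqn_ses}
0\to\pi_tF^nC^\bullet(A)\to\pi_tF^{n-1}C^\bullet(A)\to\pi_tC_n^\bullet(QA)\to0 .
\end{equation}

The next lemma is a version of \cite[5.3]{Sch} in which arity takes the place of connectivity. Define right $\capO$-modules by $N_0=\capO$ and $N_{i+1}=\hofib(N_i\to N_i\circ_\capO J)$.

\begin{lem}\label{lem_arity}
There is a fiber sequence $N_{s+1}\to\capO\to\Tot_sM^\bullet$, and $N_{s+1}[n]\simeq\ast$ for $n\leq s+1$.
\end{lem}
\begin{proof}
The fiber of $\capO\to\Tot_sM^\bullet$ is the total fiber of the coface $(s+1)$-cube, which is the composition product over $\capO$ of $s+1$ copies of $\capO\to J$. Take fibers in one direction at a time, from left to right. Since $\circ_\capO$ is exact in its left variable, the result is $N_{s+1}$. If $N$ is trivial below arity $a$, then so is $N\circ_\capO J$, and $N\to N\circ_\capO J$ is an equivalence in arity $a$, because only unary operations contribute there. The second claim follows by induction.
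\end{proof}

Thus $\Tot_s\tau_mM^\bullet\simeq\tau_m\capO$ for $m\leq s+1$, and we obtain compatible fiber sequences
\begin{equation}\label{eqn_fiber}
\Tot_sF^mC^\bullet(A)\longrightarrow\TQ_sA\longrightarrow P_m(\id)A\qquad(m\leq s+1).
\end{equation}
The second map is a map of $\capO$-algebras under $A$. We define $\gamma_A$ to be the limit of these maps for $m=s+1$, and we set $Z_s(A)=\Tot_sF^{s+1}C^\bullet(A)$. The fiber of $\gamma_A$ is then $\holim_sZ_s(A)$.

Suppose now that $\capO[1]=\capR$. Then $M^1$ is the bar cooperad $B\capO$, and as a cosimplicial symmetric sequence $M^\bullet$ is its cobar complex, with $M^s=(B\capO)^{\circ s}$. Let $\Pi_n$ be the lattice of partitions of $\{1,\dots,n\}$, with least element the discrete partition $\hat0$ and greatest element $\hat1$. Let $\sfT_n$ be the nerve of $\Pi_n$ modulo the simplices that do not contain both $\hat0$ and $\hat1$. Its $s$-simplices other than the basepoint are the chains
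\[
\sigma=(\hat0=\lambda_0\leq\dots\leq\lambda_s=\hat1).
\]
Expanding the composition product gives $M^s[n]=\bigvee_\sigma Y_\sigma$. Here $Y_\sigma$ is a smash product with one factor $B\capO[b]$ for each block of each $\lambda_i$, $i\geq1$, where $b$ is the number of blocks of $\lambda_{i-1}$ that it contains. Write $G_\sigma\leq\Sigma_n$ for the stabilizer of $\sigma$.

\begin{lem}\label{lem_chains}
If $\capO[1]=\capR$, then $N_{s+1}[n]$ has a finite $\Sigma_n$-equivariant filtration with quotients $\Sigma^{-j}(\Sigma_n)_+\wedge_{G_\sigma}Y_\sigma$, where $\sigma$ is a strictly increasing chain of length $j>s$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_arity}, $N_{s+1}[n]$ is the fiber of $\Tot_rM^\bullet[n]\to\Tot_sM^\bullet[n]$ for large $r$. The fiber of $\Tot_j\to\Tot_{j-1}$ is the $j$-fold desuspension of the normalization in degree $j$. The codegeneracies are the projections onto the chains with $\lambda_i=\lambda_{i+1}$, so the normalization is the wedge over strictly increasing chains.
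\end{proof}

We will use two standard examples. For the $E_\infty$-operad, $B\capO[n]=\capR\wedge|\sfT_n|$, and $|\sfT_n|$ is a wedge of $(n-1)$-spheres. Hence every $Y_\sigma$, and so every $M^s[n]$, is a wedge of copies of $\Sigma^{n-1}\capR$. The spectral Lie operad is the cobar construction of the commutative cooperad, so its bar construction is that cooperad; see \cite{Ching} and \cite[3.4]{Heuts}. In this case $Y_\sigma=\capR$, and $M^\bullet[n]$ is the levelwise dual of $\capR\wedge\sfT_n$.

\section{Analysis of the fiber of $\gamma_A$}\label{sec_fiber}

In this section we prove Theorem \ref{thm_criterion}, and we deduce Theorem \ref{thm_main} from Proposition \ref{prop_heart}.

\begin{lem}\label{lem_tot}
Let $X^\bullet$ be a cosimplicial spectrum with $\pi^j\pi_{i+j}X^\bullet=0$ for $0\leq j\leq s$. Then $\pi_i\Tot_{s+1}X^\bullet\to\pi_i\Tot_sX^\bullet$ is zero.
\end{lem}
\begin{proof}
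Let $x\in\pi_i\Tot_{s+1}$ have images $x_j\in\pi_i\Tot_j$, with $x_{-1}=0$. Suppose that $j\leq s$ and $x_{j-1}=0$. Then $x_j$ is the image of a normalized cochain in $\pi_{i+j}X^j$. This cochain is a cocycle because $x_j$ lifts to $\Tot_{j+1}$, so it is a coboundary. Coboundaries map to zero in $\pi_i\Tot_j$. Hence $x_j=0$.
\end{proof}

\begin{lem}\label{lem_filtration}
Fix $m,s,t$. If $H_n^{j,t}(K^{u+1}QA)=0$ for all $n>m$ and all $j,u\geq0$ with $j+u=s$, then $\pi^s\pi_tF^mC^\bullet(A)=0$.
\end{lem}
\begin{proof}
We first show that $\pi^j\pi_tF^mC^\bullet(UV)=0$ whenever $H_n^{j,t}(KV)=0$ for all $n>m$. By \eqref{eqn_ses}, the map
\[
\pi^j\pi_tF^{m'}C^\bullet(UV)\to\pi^j\pi_tF^mC^\bullet(UV)
\]
is onto for every $m'\geq m$. On the other hand, there is a splitting of cosimplicial objects
\[
F^{m'}C^\bullet(UV)\simeq\bigvee_w\big((M^\bullet)^{>m'}\circ_\capO J\big)[w]\circ_JV,
\]
natural in $m'$, whose $w^{th}$ summand is trivial for $m'\geq w$. So each summand of $\pi^j\pi_tF^mC^\bullet(UV)$ vanishes.

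For general $A$, consider the first quadrant double complex
\[
(j,u)\longmapsto\pi_tF^mC^j\big((UQ)^{u+1}A\big).
\]
The functor $F^mC^j$ factors through $Q$, and $QA\to QC^\bullet(A)$ has an extra codegeneracy. So the total cohomology is $\pi^*\pi_tF^mC^\bullet(A)$. Since $(UQ)^{u+1}A=U(K^uQA)$, the previous paragraph shows that the cohomology in the $j$-direction vanishes when $j+u=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
Fix $i$ and $s$. By Lemma \ref{lem_filtration} there is an $m\geq s+1$ with $\pi^j\pi_{i+j}F^mC^\bullet(A)=0$ for all $j\leq s$. The map $Z_m(A)\to Z_s(A)$ factors through
\begin{equation}\label{eqn_zero}
\Tot_{s+1}F^mC^\bullet(A)\longrightarrow\Tot_sF^mC^\bullet(A),
\end{equation}
which is zero on $\pi_i$ by Lemma \ref{lem_tot}. So each tower $\{\pi_iZ_s(A)\}_s$ is pro-trivial, and $\holim_sZ_s(A)\simeq\ast$.
\end{proof}

\begin{defn}
An operad is \emph{$p$-logarithmic} if $H_n^{s,t}(V)=0$ for all $V$ and $t$ whenever $n>p^s$.
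\end{defn}

\begin{prop}\label{prop_uniform}
If $\capO$ is $p$-logarithmic and $A$ is any $\capO$-algebra, then $Z_{p^s}(A)\to Z_s(A)$ is zero on all homotopy groups, $\gamma_A$ is a weak equivalence, and both inclusions of Theorem \ref{thm_rate} hold.
\end{prop}
\begin{proof}
In the last proof we may take $m=p^s\geq s+1$ for all $i$ at once. This gives the first two claims. If $x\in\pi_iA$ dies in $P_m(\id)A$, then by \eqref{eqn_fiber} its image in $\pi_i\TQ_mA$ lifts to $\Tot_mF^mC^\bullet(A)$. Since \eqref{eqn_zero} is zero on $\pi_i$, the class $x$ dies in $\TQ_sA$. The second inclusion holds because $A\to P_{s+1}(\id)A$ factors through $\TQ_sA$.
\end{proof}

Here is the technical core of the paper. Its proof is given in Section \ref{sec_heart}.

\begin{prop}\label{prop_heart}
The non-unital $E_\infty$-operad over a field $k$ is $p$-logarithmic if $k$ has characteristic $p>0$, and $2$-logarithmic if $k$ has characteristic $0$.
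\end{prop}

For the rest of this section $\capO$ is the $E_\infty$-operad, and $\capR\to k$ is a map of commutative ring spectra with $k$ a field. Write $X^\wedge_k=\Tot(k^{\wedge\bullet+1}\wedge X)$ for the $k$-nilpotent completion of an $\capR$-module or $\capO$-algebra $X$. The functor $k\wedge Q\colon\Alg_\capO\to\Mod_k$ has a right adjoint. Let $T_k=U(k\wedge Q)$ be the resulting monad, and put $A^\wedge_{\TQ;k}=\Tot T_k^{\bullet+1}A$.

\begin{prop}\label{prop_coefficients}
For every $\capO$-algebra $A$:
\begin{enumerate}[label=(\roman*)]
\item $\holim_s(Y\wedge Z_s(A))\simeq\ast$ for every $k$-module $Y$;
\item $\holim_sZ_s(A)^\wedge_k\simeq\ast$;
\item there is a natural weak equivalence $A^\wedge_{\TQ;k}\simeq\holim_m(P_m(\id)A)^\wedge_k$.
\end{enumerate}
\end{prop}
\begin{proof}
The construction of $Z_s$ commutes with base change, so $k\wedge Z_s(A)\simeq Z_s(k\wedge A)$. By Propositions \ref{prop_uniform} and \ref{prop_heart}, the map $k\wedge Z_{p^s}(A)\to k\wedge Z_s(A)$ is zero on homotopy groups, for a suitable prime $p$. It is therefore null as a map of $k$-modules. Applying $Y\wedge_k(-)$ gives (i). Taking $Y=k^{\wedge j}$ for $j\geq1$ and interchanging limits gives (ii).

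For (iii), put $\widehat PA=\holim_m(P_m(\id)A)^\wedge_k$ and consider
\begin{equation}\label{eqn_zigzag}
\Tot T_k^{\bullet+1}A\longrightarrow\Tot\widehat P(T_k^{\bullet+1}A)\longleftarrow\widehat PA .
\end{equation}
The coaugmented object $A\to T_k^{\bullet+1}A$ acquires an extra codegeneracy after applying $k\wedge Q$. For $j\geq1$, the functor $k^{\wedge j}\wedge P_m(\id)$ has a finite filtration with layers $k^{\wedge j}\wedge(Q(-)^{\wedge n})_{h\Sigma_n}$, and these factor through $k\wedge Q$. So this functor takes $A\to T_k^{\bullet+1}A$ to a limit diagram. Hence so does $\widehat P$, and the right map in \eqref{eqn_zigzag} is a weak equivalence.

For the left map, it suffices to show that $B\to\widehat PB$ is a weak equivalence when $B=UV$ for a $k$-module $V$. By (ii) and the exactness of $(-)^\wedge_k$, we have
\[
\widehat PB\simeq\holim_s(\TQ_sB)^\wedge_k\simeq\Tot\big(C^\bullet(B)^\wedge_k\big).
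\]
This is $B^\wedge_k$, because $B\to C^\bullet(B)$ has an extra codegeneracy. Finally, $B^\wedge_k\simeq B$ since $V$ is a $k$-module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The $\capR$-modules $Y$ with $\holim_s(Y\wedge Z_s(A))\simeq\ast$ are closed under extensions. An Artinian ring has a finite filtration whose quotients are residue fields, so (a) follows from Proposition \ref{prop_coefficients}(i). For $\capR=\ZZ$ and $Y=k=\FF_p$, the same statement says that the fiber of $\gamma_A$ vanishes mod $p$. This is (b).

Now let $\capR=\Sph$ and $k=\FF_p$. On bounded below spectra, $(-)^\wedge_k$ is $p$-completion \cite[6.6]{Bousfield}, and $p$-completion commutes with limits. If $\TQ(A)$ is bounded below, then so is each $P_m(\id)A$, and the first part of (c) follows from Proposition \ref{prop_coefficients}(iii). If $\TQ(A)$ is $(-2)$-connected, then so is each $C_n^s(QA)$, because $M^s[n]$ is $(n-2)$-connected. In this case each $Z_s(A)$ is bounded below, and Proposition \ref{prop_coefficients}(ii) gives the second part of (c).
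\end{proof}

\section{Analysis of the partition complex}\label{sec_partition}

The next lemma is the first source of the bound $p^s$. A functor $\Phi$ from transitive $G$-sets to abelian groups, of either variance, extends to finite pointed $G$-sets by summing over the orbits other than the basepoint.

\begin{lem}\label{lem_partition}
Let $G\leq\Sigma_n$ be a $p$-subgroup and let $\Phi$ be as above. The (co)homology of $\Phi(\sfT_n)$ vanishes in every degree $q$ with $p^q<n$.
\end{lem}
\begin{proof}
We may assume $n\geq2$. Let $H\leq G$, and let $\lambda$ be a coatom of the lattice $\Pi_n^H$. If $H$ acts intransitively on the blocks of $\lambda$, then the set of blocks maps onto a trivial $H$-set with two elements. If it acts transitively, then this set maps onto $H/H'$ for a subgroup $H'$ of index $p$. In either case the map is a bijection, since $\lambda$ is a coatom. Thus coatoms have at most $p$ blocks, and a meet of at most $q$ coatoms has at most $p^q$ blocks.

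By the crosscut theorem \cite[10.8]{Bjorner}, the poset $\Pi_n^H\setminus\{\hat0,\hat1\}$ is homotopy equivalent to the simplicial complex of those sets of coatoms whose meet is not $\hat0$. If $p^q<n$, this complex contains the $(q-1)$-skeleton of the simplex spanned by all coatoms. Hence
\[
\widetilde H_q(\sfT_n^H;\ZZ)\cong\widetilde H_{q-2}(\Pi_n^H\setminus\{\hat0,\hat1\};\ZZ)=0 .
\]

Now $G/H\mapsto\widetilde\ZZ[\sfT_n^H]$ is a nonnegatively graded complex of functors on the orbit category of $G$. Its terms are finite sums of linearized representable functors, so they are projective. It is exact in the degrees $q$ with $p^q<n$, so there are maps $h$ with $dh+hd=\id$ in those degrees. By Yoneda's lemma, $h$ is given by matrices of integer combinations of maps of orbits. Applying $\Phi$ to $h$ proves the lemma.
\end{proof}

\begin{prop}\label{prop_partition}
Suppose that $p^q<n$.
\begin{enumerate}[label=(\roman*)]
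\item For every $\FF_p[\Sigma_n]$-module $Y$, we have $\pi_q\big(\widetilde\FF_p[\sfT_n]\otimes_{\Sigma_n}Y\big)=0$, where the tensor product is underived.
\item For the spectral Lie operad over any $\capR$, we have $H_n^{q,t}(V)_{(p)}=0$ for all $V$ and $t$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $G$ be a Sylow $p$-subgroup of $\Sigma_n$. By transfer, the simplicial vector space in (i) is a retract of $\widetilde\FF_p[\sfT_n]\otimes_GY$, to which Lemma \ref{lem_partition} applies.

In (ii), we have $C_n^q(V)=\mathrm{Map}((\sfT_n)_q,V^{\wedge n})_{h\Sigma_n}$. For a spectrum $X$ with $\Sigma_n$-action, the transfer and projection $X_{h\Sigma_n}\to X_{hG}\to X_{h\Sigma_n}$ are natural in $X$. Their composite is a $p$-local equivalence, being induced by an equivariant self-map of the sphere of degree $[\Sigma_n:G]$. So we may replace $\Sigma_n$ by $G$ and apply Lemma \ref{lem_partition} to $\Phi(G/H)=\pi_t\big(\mathrm{Map}(G/H_+,V^{\wedge n})_{hG}\big)$.
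\end{proof}

\section{Optimality of the hypotheses}\label{sec_optimal}

We now finish the proofs of Theorems \ref{thm_rate}, \ref{thm_all_operads} and \ref{thm_lie}. All of our counterexamples are free algebras.

\begin{lem}\label{lem_obstruction}
Let $A=\capO\circ_JV$ and fix $t$. If $\pi_t(\capO[n]\circ_JV)\to\pi_t\Tot_1C_n^\bullet(V)$ is nonzero for infinitely many $n$, then $\gamma_A$ is not surjective on $\pi_t$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_arity}, $\Tot C_n^\bullet(V)\simeq\capO[n]\circ_JV$, and $\gamma_A$ is the canonical map $\Tot\bigvee_nC_n^\bullet(V)\to\prod_n\Tot C_n^\bullet(V)$. If $(x_n)$ lies in the image of $\pi_t\gamma_A$, then the images of the $x_n$ in $\pi_t\Tot_1C_n^\bullet(V)$ are the coordinates of an element of
\[
\pi_t\TQ_1A=\bigoplus_n\pi_t\Tot_1C_n^\bullet(V).
\]
So almost all of them vanish. By hypothesis, some $(x_n)$ does not have this property.
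\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all_operads}]
Assume (i). Since $K=M^1\circ_J(-)$, we have $C_n^s(K^uQA)\simeq N\circ_JQA$ for a connective right $J$-module $N$ concentrated in arities $w\geq n$. Each summand $N[w]\circ_JQA$ is at least as connected as $X^{\wedge w}$. So $\pi_tC_n^s(K^uQA)=0$ for large $n$, and Theorem \ref{thm_criterion} gives (ii).

Suppose that (i) fails. Then there is a $t$ such that, for infinitely many $n\geq2$, we have $\pi_{t_n}(X^{\wedge n})\neq0$ for some $t_n\leq t$. Put $\capO[n]=\Sigma^{t-t_n}\capR\wedge(\Sigma_n)_+$ for these $n$, put $\capO[1]=\capR$, and let the other arities be trivial. Declare every composite of two operations of arity at least $2$ to be trivial. The right module $N_1=\capO^{>1}$ is then restricted from $J$, so $N_1\to N_1\circ_\capO J$ has a retraction and $N_2\to N_1$ is null. By Lemma \ref{lem_arity}, $\capO\to\Tot_1M^\bullet$ is split injective. Since $\pi_t(\capO[n]\circ_JX)\neq0$ for infinitely many $n$, Lemma \ref{lem_obstruction} shows that (ii) fails for the free algebra on $X$.
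\end{proof}

\begin{prop}\label{prop_integral}
Let $\capR$ be connective.
\begin{enumerate}[label=(\roman*)]
\item For the $E_\infty$-operad, $\gamma_A$ is a weak equivalence whenever $\TQ(A)$ is connective.
\item Suppose that infinitely many primes are not invertible in $\pi_0\capR$. For the $E_\infty$-operad and for the spectral Lie operad, $\gamma_A$ is not a weak equivalence when $A$ is free on $\Sigma^{-1}\capR$.
\end{enumerate}
\end{prop}
\begin{proof}
In (i), each $K^uQA$ is connective, so $C_n^s(K^uQA)$ is $(n-2)$-connected and Theorem \ref{thm_criterion} applies.

For (ii), put $V=\Sigma^{-1}\capR$ and let $\ell$ be an odd prime that is not invertible in $\pi_0\capR$. The first nonzero homology group of $\Sigma_\ell$ with coefficients in the $\ell$-local sign representation is $\ZZ/\ell$, in degree $\ell-2$. So the lowest $\ell$-local homotopy group of $V^{\wedge\ell}_{h\Sigma_\ell}$ is
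\begin{equation}\label{eqn_bottom}
\pi_{-2}(V^{\wedge\ell}_{h\Sigma_\ell})_{(\ell)}\cong\pi_0\capR/\ell\neq0,
\end{equation}
and this group is unchanged by base change to $(\pi_0\capR)_{(\ell)}$. By Lemma \ref{lem_chains}, the fiber of
\[
f_\ell\colon\capO[\ell]\circ_JV\to\Tot_1C_\ell^\bullet(V)
\]
is built from modules $\Sigma^{-j}(Y_\sigma\wedge V^{\wedge\ell})_{hG_\sigma}$ with $j\geq2$. An $\ell$-cycle fixes no partition other than $\hat0$ and $\hat1$, so these groups $G_\sigma$ have order prime to $\ell$.

For the $E_\infty$-operad, such a module is concentrated in degree $-1-j\leq-3$ after base change to $(\pi_0\capR)_{(\ell)}$. So $f_\ell$ is injective on the group \eqref{eqn_bottom}, and hence nonzero on $\pi_{-2}$.

For the spectral Lie operad, $Y_\sigma=\capR$, and $G_\sigma$ contains the transposition of two elements in a block of $\lambda_1$. This acts on $(S^{-1})^{\wedge\ell}$ with degree $-1$, so all these modules vanish $\ell$-locally. Thus $f_\ell$ is an $\ell$-local equivalence. Its target is $\Sigma^{-1}V^{\wedge\ell}_{h\Sigma_\ell}$, so it is nonzero on $\pi_{-3}$.

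In both cases Lemma \ref{lem_obstruction} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lie}]
Necessity is Proposition \ref{prop_integral}(ii). Conversely, choose a prime $p$ such that all larger primes are invertible in $\pi_0\capR$. A $\pi_0\capR$-module then vanishes if its localizations at the primes $\ell\leq p$ do. By Proposition \ref{prop_partition}(ii), the operad is $p$-logarithmic, and Proposition \ref{prop_uniform} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rate}]
The inclusions follow from Propositions \ref{prop_uniform} and \ref{prop_heart}. For optimality we may take the field to be $\FF_p$. Let $A$ be free on $V=\FF_p$, so that $\pi_*A=\bigoplus_nH_*(\Sigma_n)$, and $P_m(\id)A$ retains the summands with $n\leq m$. The generator of $H_0(\Sigma_{s+2})$ survives in $P_{s+2}(\id)A$. It dies in $\TQ_sA$, because $\Tot_sC_{s+2}^\bullet(V)$ is $0$-connected. So $s+1$ is optimal.

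Now put $n=p^s$, and suppose that all of $H_*(\Sigma_n)$ dies in $\TQ_sA$. By Lemma \ref{lem_arity} and linear duality, $H^*(\Sigma_n)$ embeds, as a module over itself, in the cohomology of $N_{s+1}[n]_{h\Sigma_n}$. By Lemma \ref{lem_chains}, that module is annihilated by a finite product of ideals $\ker(H^*(\Sigma_n)\to H^*(G_\sigma))$, for strictly increasing chains $\sigma$ of length greater than $s$. This product is therefore zero, so the cohomology variety of $\Sigma_n$ is covered by the images of those of the groups $G_\sigma$. By Quillen's stratification theorem \cite{Quillen}, every elementary abelian $p$-subgroup of $\Sigma_n$ is then conjugate into some $G_\sigma$.

However, the partitions fixed by $(\ZZ/p)^s$ acting on itself by translation are the partitions into cosets of a subgroup. They contain no strictly increasing chain of length greater than $s$. This contradiction shows that some class in $H_*(\Sigma_n)$ survives in $\TQ_sA$, although it dies in $P_{n-1}(\id)A$.
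\end{proof}

\section{Proof of Proposition \ref{prop_heart}}\label{sec_heart}

Suppose first that $k$ has characteristic $0$. Each $M^s[n]$ is concentrated in degree $n-1$ and $\Tot M^\bullet[n]\simeq k$, so $\pi^s\pi_*M^\bullet[n]$ vanishes unless $s=n-1$. Since $\Sigma_n$-coinvariants are exact, $H_n^{s,t}(V)=0$ unless $n=s+1$, and $s+1\leq2^s$.

From now on the characteristic is $p>0$. The groups $H_n^{s,t}(V)$ commute with field extensions, and with filtered colimits in $V$ and in the operad. Every $k$-module is extended from $\FF_p$, and the $E_\infty$-operad is the colimit of the non-unital $E_d$-operads. So it suffices to prove \eqref{eqn_range} when $k=\FF_p$, $V$ is finite dimensional, and $\capO=E_d$ with $2\leq d<\infty$. Replacing $V$ by $\Sigma^{-2}V$ only shifts $t$ by $2n$. We may therefore assume that $\Sigma^{-d}V^\vee$ is concentrated in positive degrees.

In this section, vector spaces are bigraded by \emph{degree} and by a positive \emph{weight}, and elements are homogeneous. We give $V$ weight $1$ and take duals one weight at a time. We write $H_*$ for the homotopy groups of an $\FF_p$-module, and reserve $\pi_*$ for simplicial vector spaces. Put $e=d-1$. We use the following two known results.

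\medskip
\noindent{\bf Koszul duality.} Fresse \cite{FresseKoszul} proves that the chain operad $E_d$ is weakly equivalent to the cobar construction on the $d$-fold operadic desuspension of its dual cooperad. It follows that $QA$ is naturally a coalgebra over this cooperad, and that it is cofree if $A$ is trivial \cite[Section 4]{FresseCobar}. Dually, $\mathfrak DA=\Sigma^{-d}(QA)^\vee$ is naturally an $E_d$-algebra. If $A=UX$ and $X$ is finite dimensional in each weight, then $\mathfrak DA$ is free on $\Sigma^{-d}X^\vee$. In that case the map $\mathfrak DA\to\Sigma^{-d}A^\vee$ dual to the unit $A\to UQA$ is the projection onto the generators.

\medskip
\noindent{\bf Homology operations.} The following is due to Cohen \cite[Sections 1--3]{Cohen}; see \cite[Section 16]{GKRW} for algebras in chain complexes. Let $B$ be the homology of an $E_d$-algebra, concentrated in positive degrees. It has a natural graded commutative product, a bracket of degree $e$, and operations $\beta^\epsilon Q_i$ for $1\leq i\leq e$. The operations multiply weights by $p$, and
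\[
|\beta^\epsilon Q_ix|=p|x|+i(p-1)-\epsilon .
\]
If $p=2$, then $\epsilon=0$. If $p$ is odd, then $\epsilon\in\{0,1\}$, and the operation is defined only when $|x|\equiv i$ mod $2$. The operations with $i<e$ are additive. The top operations are usually called $\xi=Q_e$ and $\zeta=\beta Q_e$. The bracket and $\xi$ make $\Sigma^eB$ a graded restricted Lie algebra.

If the algebra is free on $W$, then $B$ is the free non-unital graded commutative algebra on the defined expressions
\begin{equation}\label{eqn_generators}
\beta^{\epsilon_1}Q_{i_1}\cdots\beta^{\epsilon_r}Q_{i_r}y,\qquad r\geq0,\quad 1\leq i_a\leq e,\quad i_a\leq i_{a+1}-\epsilon_{a+1}.
\end{equation}
Here $y$ runs over a basis, consisting of iterated brackets, of the free graded Lie algebra on $W$ with bracket of degree $e$. In this case we call $B$ \emph{free}, and we call the elements \eqref{eqn_generators} \emph{admissible}.

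\medskip
Let $A$ be the free $E_d$-algebra on $V$, and define simplicial vector spaces
\[
B_\bullet=H_*\mathfrak D(C^\bullet(A)),\qquad W_\bullet=\Sigma^{-d}(H_*C^\bullet(A))^\vee .
\]
Each $C^s(A)$ is a trivial algebra that is finite dimensional in each weight, so $B_s$ is free on $W_s$. Since $W_0=\Sigma^{-d}V^\vee$ and $W_{s+1}\cong B_s$, all degrees are positive. The structure maps of $B_\bullet$ preserve all operations. The simplicial map $B_\bullet\to W_\bullet$ dual to the unit identifies $W_\bullet$ with the quotient of $B_\bullet$ by all products, brackets, and values of operations.

\begin{defn}
A simplicial vector space $X_\bullet$ is \emph{small} if $\pi_sX_\bullet$ is concentrated in weights $\leq p^s$ for all $s$. We use the same term for chain complexes. An endofunctor $F$ of bigraded vector spaces has \emph{spread at most $n$} if $F(X)$ is concentrated in weights $\leq nw$ whenever $X$ is concentrated in weights $\leq w$.
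\end{defn}

The weight $n$ part of $\pi_sW_\bullet$ is a shifted dual of $H_n^{s,*}(V)$. So we must show that $W_\bullet$ is small. We know that $B_\bullet$ is small: since $QA\to QC^\bullet(A)$ has an extra codegeneracy, $\pi_*B_\bullet$ is $\Sigma^{-d}V^\vee$, in simplicial degree $0$ and weight $1$. We pass from $B_\bullet$ to $W_\bullet$ through a sequence of quotients, and show that each step preserves smallness. The number of steps depends on $d$, but the bound does not.

\begin{lem}\label{lem_spread}
Let $G_*$ be a functor from bigraded vector spaces to nonnegatively graded chain complexes of such, and suppose that its $q^{th}$ homology has spread at most $p^q$ for every $q$. If $X_\bullet$ is small, then so is the total complex of $G_*(X_\bullet)$.
\end{lem}
\begin{proof}
Let $F$ be the $q^{th}$ homology of $G_*$. By the spectral sequence of a double complex, it suffices to show that $\pi_jF(X_\bullet)$ lies in weights $\leq p^{q+j}$. By the Dold--Kan correspondence, $X_\bullet$ is simplicially homotopy equivalent to an object $X'_\bullet$ whose normalized complex has zero differential. Then $X'_j$ is a sum of copies of the $\pi_iX_\bullet$ with $i\leq j$, so it lies in weights $\leq p^j$. A functor applied levelwise preserves simplicial homotopies, so $\pi_jF(X_\bullet)$ is a subquotient of $F(X'_j)$.
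\end{proof}

Let $\Theta_j=\{Q_j,\beta Q_j\}$ for $1\leq j<e$ and $\Theta_e=\{\beta Q_e\}$, omitting the operations with $\beta$ if $p=2$. Let $I_0(B)=B^2$ be the span of the products. For $1\leq j\leq e$, let $I_j(B)$ be spanned by $I_{j-1}(B)$ and the values of the operations in $\Theta_j$. These subspaces are natural. Put $D^j(B)=B/I_j(B)$ and $D^j_\bullet=D^j(B_\bullet)$.

\begin{lem}\label{lem_products}
$D^0_\bullet$ is small.
\end{lem}
\begin{proof}
Let $\Sym$ be the monad for non-unital graded commutative algebras. For such an algebra $B$, consider the monadic bar construction $q\mapsto\Sym^{\circ q}(B)$ for the indecomposables. If $B$ is a free commutative algebra, its homology is $B/B^2$, concentrated in degree $0$. So $\pi_*D^0_\bullet$ is the total homology of the bar construction on $B_\bullet$.

Filter the bar construction by the number of factors from $B$. This filtration is natural and is finite in each weight. Its associated graded is
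\[
G_*(B)=\bigoplus_n\widetilde\FF_p[\sfT_n]\otimes_{\Sigma_n}B^{\otimes n},
\]
which depends only on the vector space $B$. By Proposition \ref{prop_partition}(i), the $q^{th}$ homology of $G_*$ has spread at most $p^q$. Lemma \ref{lem_spread} shows that the associated graded of the total complex is small, so the total complex is small as well.
\end{proof}

For $\theta\in\Theta_j$, let $\Phi_\theta X$ be the part of $X$ in those degrees where $\theta$ is defined, regraded so that $x$ has the degree and weight of $\theta x$. This functor is exact and multiplies weights by $p$.

\begin{lem}\label{lem_operations}
Let $B$ be free on $W$.
\begin{enumerate}[label=(\roman*)]
\item For $1\leq j\leq e$, the operations in $\Theta_j$ induce a short exact sequence
\[
0\to\bigoplus_{\theta\in\Theta_j}\Phi_\theta D^{j-1}(B)\to D^{j-1}(B)\to D^j(B)\to0 .
\]
\item The bracket and $\xi$ descend to $D^e(B)$, and they make $\Sigma^eD^e(B)$ the free graded restricted Lie algebra on $\Sigma^eW$.
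\end{enumerate}
\end{lem}
\begin{proof}
The relations we need follow from a count of degrees in universal examples. In the homology of the free algebra on classes $x_1,\dots,x_b$, let $\omega$ be an element in which $x_a$ occurs $n_a$ times, and put $n=\sum n_a$. Define
\[
\delta_j(\omega)=|\omega|-\sum n_a|x_a|-j(n-1).
\]
Then $\delta_j(x_a)=0$, and
\begin{align*}
\delta_j(\omega\omega')&=\delta_j(\omega)+\delta_j(\omega')-j,\\
\delta_j([\omega,\omega'])&=\delta_j(\omega)+\delta_j(\omega')+e-j,\\
\delta_j(\beta^\epsilon Q_i\omega)&=p\,\delta_j(\omega)+(i-j)(p-1)-\epsilon .
\end{align*}
We prove (i) by induction on $j$, together with the following claim, which is clear for $j=0$.
\begin{quote}
$(\ast_j)$ For all free $B$, the space $I_j(B)$ is spanned by $B^2$ and the admissible elements whose outermost operation lies in $\Theta_1\cup\dots\cup\Theta_j$.
\end{quote}
Assume $(\ast_{j-1})$. Then $D^{j-1}(B)$ has a basis consisting of the admissible elements with $r=0$ or $i_1\geq j$. For such an element we have $\delta_j(y)\geq0$, and $i_a-\epsilon_a\geq j$ for $a\geq2$. By the formulas above, it has $\delta_j\geq-1$. Hence every element with $\delta_j\leq-2$ lies in $I_{j-1}$.

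Let $\theta\in\Theta_j$. We first check that $\theta$ is additive modulo products. Only $\theta=\zeta$ needs an argument. In the universal example, $\zeta(x_1+x_2)-\zeta x_1-\zeta x_2$ is a sum of terms with $n_1+n_2=p$, with $0<n_1<p$, and with $\delta_e=-1$. An admissible element with such multiplicities has $r=0$, so it has $\delta_e=0$. Thus these terms lie in $I_0$.

Next, let $\omega=x_1x_2$, or $\omega=\theta'x_1$ with $\theta'\in\Theta_i$ and $i<j$. Then $\delta_j(\omega)\leq-1$, so $\delta_j(\theta\omega)\leq-p$ and $\theta\omega\in I_{j-1}$ whenever it is defined. By naturality and additivity, $\theta$ preserves $I_{j-1}(B)$. It therefore induces a linear map $\Phi_\theta D^{j-1}(B)\to D^{j-1}(B)$.

Let $z$ be one of the basis elements of $D^{j-1}(B)$, and suppose that $\theta z$ is defined. It could fail to be admissible only if the outermost operation of $z$ were $\beta Q_j$. But then $|z|\equiv j-1$ mod $2$, and $\theta z$ would not be defined. So $\theta z$ is admissible. Conversely, each admissible element with outermost operation in $\Theta_j$ arises in this way from a unique pair $(\theta,z)$. This proves $(\ast_j)$ and the exactness in (i).

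By $(\ast_e)$, the elements $\xi^ry$ form a basis of $D^e(B)$. They have $\delta_e=0$, so every element with $\delta_e<0$ lies in $I_e$. Let $\omega=x_1x_2$, or $\omega=\theta x_1$ with $\theta$ in some $\Theta_j$. Then $\delta_e(\omega)<0$, so $[\omega,x_3]$ and $\xi\omega$ have $\delta_e<0$ and lie in $I_e$. By naturality, and the formula for the restriction of a sum, $\Sigma^eI_e(B)$ is a restricted Lie ideal. The free restricted Lie algebra on $\Sigma^eW$ is spanned by the elements $\xi^ry$, and these map to a basis of $\Sigma^eD^e(B)$. This proves (ii).
\end{proof}

\begin{lem}\label{lem_De}
$D^e_\bullet$ is small.
\end{lem}
\begin{proof}
The sequences of Lemma \ref{lem_operations}(i) are natural for maps that preserve the operations. They give exact sequences
\[
\pi_sD^{j-1}_\bullet\to\pi_sD^j_\bullet\to\bigoplus_{\theta\in\Theta_j}\Phi_\theta\,\pi_{s-1}D^{j-1}_\bullet .
\]
If $D^{j-1}_\bullet$ is small, then both outer terms lie in weights $\leq p^s$. The claim follows by induction from Lemma \ref{lem_products}.
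\end{proof}

The last step completes the proof of Proposition \ref{prop_heart}.

\begin{lem}
$W_\bullet$ is small.
\end{lem}
\begin{proof}
By Lemmas \ref{lem_operations} and \ref{lem_De}, $\frg_\bullet=\Sigma^eD^e_\bullet$ is a small simplicial restricted Lie algebra, and $\frg_s$ is free on $\Sigma^eW_s$. So its restricted enveloping algebra $u(\frg_\bullet)$ is levelwise a tensor algebra, and its simplicial vector space of indecomposables is $\Sigma^eW_\bullet$. Let $\bar u$ denote the augmentation ideal, and consider the bar complex with $\bar u^{\otimes(q+1)}$ in degree $q\geq0$. Its $q^{th}$ homology is $\Tor_{q+1}^u(\FF_p,\FF_p)$. For a tensor algebra, this is the space of indecomposables when $q=0$ and is zero otherwise. So $\Sigma^e\pi_*W_\bullet$ is the total homology of the bar complex of $u(\frg_\bullet)$.

Filter $u(\frg)$ by word length in $\frg$, and give the bar complex the induced filtration, which is finite in each weight. By the Poincar\'e--Birkhoff--Witt theorem \cite[Section 6]{MM}, the associated graded is the bar complex of $\Lambda(\frg)$. Here $\Lambda(X)$ is the free unital graded commutative algebra on the vector space $X$, modulo the $p^{th}$ powers of elements of $X$.

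The algebra $\Lambda(X)$ is a tensor product of exterior algebras and truncated polynomial algebras $\FF_p[x]/(x^p)$, each on one generator. Suppose that the generator has weight $w$. For an exterior algebra, $\Tor_i$ has weight $iw$. For a truncated polynomial algebra, $\Tor_{2a}$ has weight $apw$ and $\Tor_{2a+1}$ has weight $(ap+1)w$. By the K\"unneth theorem, the functor $X\mapsto\Tor_{q+1}^{\Lambda(X)}(\FF_p,\FF_p)$ has spread at most $(q+1)p/2$. This is at most $p^q$ for $q\geq1$, and for $q=0$ the functor is the identity. Lemma \ref{lem_spread} now shows that the associated graded of the total complex is small. Hence $W_\bullet$ is small.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G. Arone and L. Brantner, \emph{The action of Young subgroups on the partition complex}, Publ. Math. Inst. Hautes \'Etudes Sci. 133 (2021), 47--156.

\bibitem{ADL} G. Arone, W. G. Dwyer and K. Lesh, \emph{Bredon homology of partition complexes}, Doc. Math. 21 (2016), 1227--1268.

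\bibitem{AK} G. Arone and M. Kankaanrinta, \emph{A functorial model for iterated Snaith splitting with applications to calculus of functors}, Fields Inst. Commun. 19 (1998), 1--30.

\bibitem{Bjorner} A. Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{Bousfield} A. K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology 18 (1979), 257--281.

\bibitem{Ching} M. Ching, \emph{Bar-cobar duality for operads in stable homotopy theory}, J. Topol. 5 (2012), 39--80.

\bibitem{CH} M. Ching and J. E. Harper, \emph{Derived Koszul duality and TQ-homology completion of structured ring spectra}, Adv. Math. 341 (2019), 118--187.

\bibitem{Cohen} F. R. Cohen, \emph{The homology of $\mathcal C_{n+1}$-spaces, $n\geq0$}, in The Homology of Iterated Loop Spaces, Lecture Notes in Math. 533, Springer, 1976, 207--351.

\bibitem{FresseCobar} B. Fresse, \emph{Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads}, Contemp. Math. 504 (2009), 125--188.

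\bibitem{FresseKoszul} B. Fresse, \emph{Koszul duality of $E_n$-operads}, Selecta Math. 17 (2011), 363--434.

\bibitem{FN} J. Fu and J. Nuiten, \emph{Homotopy operations on higher Lie algebras}, arXiv:2610.36942.

\bibitem{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, \emph{Cellular $E_k$-algebras}, arXiv:1805.07184.

\bibitem{HH} J. E. Harper and K. Hess, \emph{Homotopy completion and topological Quillen homology of structured ring spectra}, Geom. Topol. 17 (2013), 1325--1416.

\bibitem{Heuts} G. Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem{KP} N. J. Kuhn and L. A. Pereira, \emph{Operad bimodules and composition products on Andr\'e--Quillen filtrations of algebras}, Algebr. Geom. Topol. 17 (2017), 1105--1130.

\bibitem{Miller} H. Miller, \emph{A spectral sequence for the homology of an infinite delooping}, Pacific J. Math. 79 (1978), 139--155.

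\bibitem{MM} J. W. Milnor and J. C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

\bibitem{OS} C. Ogle and N. Schonsheck, \emph{On the chromatic localization of the homotopy completion tower for $\mathcal O$-algebras}, New York J. Math. 28 (2022), 1042--1056.

\bibitem{Pereira} L. A. Pereira, \emph{Goodwillie calculus in the category of algebras over a spectral operad}, preprint, 2013.

\bibitem{PRY} D. Petersen, V. Roca i Lucio and S. Yalin, \emph{Unifying Koszul dualities via point-set models}, arXiv:2603.29910.

\bibitem{Quillen} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. 94 (1971), 549--602.

\bibitem{Sch} N. Schonsheck, \emph{$\mathsf{TQ}$-completion and the Taylor tower of the identity functor}, arXiv:2011.00570.

\end{thebibliography}

\end{document}
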